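\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\def\A{{\mathbb A}}\def\C{{\mathbb C}}\def\F{{\mathbb F}}\def\K{{\mathbb K}}
\def\R{{\mathbb R}}\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}\def\Qb{\overline{\mathbb Q}}
\def\GL{{\rm GL}}\def\SL{{\rm SL}}\def\SO{{\rm SO}}\def\OO{{\rm O}}\def\Sp{{\rm Sp}}
\def\As{{\rm As}}\def\Ad{{\rm Ad}}\def\tr{{\rm tr}}\def\res{{\rm res}}
\def\<{\langle}\def\>{\rangle}\def\g{{\bf g}}

\title[Twisted triple products with complex places]{Central values of twisted triple product $L$-functions with complex places and special values of Bianchi modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

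\begin{document}

\begin{abstract}
We prove Deligne's conjecture, up to an algebraic factor and under a local condition, for the central value of the twisted triple product $L$-function of a Hilbert cusp form of dominant weight and a cohomological cusp form over a CM quadratic extension which is not Galois invariant up to twist. Here the trilinear period is not a cup product, but a finite sum of values of a non-holomorphic form. We show that the values of such a form and of its derivatives at special points of hyperbolic space are algebraic linear combinations of periods of holomorphic modular forms. We also determine the transcendental part of the Gross--Prasad periods at special points of arithmetic hyperbolic manifolds of every odd dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be an imaginary quadratic field, $A$ a modular elliptic curve over $\K$, and $f$ an elliptic newform of weight $k$ and trivial character. The pair $(f,A)$ defines an automorphic representation of $\GL_2$ over the cubic algebra $\Q\times\K$. Let $L(s,f\times\As(A))$ be its twisted triple product $L$-function, normalized so that the centre is $s=\tfrac12$. It is the $L$-function of a motive of rank $8$ over $\Q$. Let $c^\pm(f)$ be Deligne's periods \cite{Del} of $M(f)(k/2)$. For $k\geq4$, Deligne's period for the central value is $c^+(f)c^-(f)^3$ up to $\Qb^\times$ (see Remark \ref{R:Deligne}).

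\begin{thm}\label{T:curve}
Assume that $k\geq4$, that $A$ is not a $\Q$-curve, and that no prime split in $\K$ divides both the level of $f$ and the norm of the conductor of $A$. Then
\[
L(\tfrac12,f\times\As(A))\in\Qb\cdot c^+(f)\,c^-(f)^3 .
\]
\end{thm}

Every elliptic curve over $\K$ is known to be modular for infinitely many $\K$ by \cite{CN}, and this is announced for all $\K$ in \cite{OAI}.

Theorem \ref{T:curve} rests on an analogue, for hyperbolic $3$-space, of Shimura's theorem on values of modular forms at CM points. Consider a Bianchi newform of weight $\ell\geq2$ which satisfies conditions (B1)--(B3) below, for instance the one attached to $A$. Its middle component has an expansion
\[
(\pi y)^\ell\sum_{\nu\in\K^\times}c(\nu)K_0(4\pi|\nu|y)\,e^{2\pi i\,\tr(\nu z)},\qquad c(\nu)\in\Qb .
\]

\begin{thm}\label{T:Bessel}
Let $z\in\K$ and $y>0$ with $y^2\in\Q$. There are finitely many elliptic newforms $f_j$ of weight $2\ell$ and trivial character such that
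\[
\sum_{\nu\in\K^\times}c(\nu)K_0(4\pi|\nu|y)\,e^{2\pi i\,\tr(\nu z)}\ \in\ \sum_j\Qb\cdot\int_0^\infty f_j(it)\,t^{\ell}\,dt .
\]
\end{thm}

No period of the Bianchi form itself occurs on the right-hand side.

\subsection{Main results}

Let $\F$ be a totally real field of degree $d$ and $\K$ a CM quadratic extension of $\F$. All $L$-functions are taken without archimedean factors. Let $\Pi'$ be an irreducible unitary cuspidal automorphic representation of $\GL_2(\A_\K)$ such that:
\begin{itemize}
\item[(B1)] its central character is trivial on $\A_\F^\times$;
\item[(B2)] for $v\mid\infty$, $\Pi'_v$ is induced from $(z/|z|)^{a_v}\otimes(z/|z|)^{b_v}$ with odd integers $a_v>b_v$;
\item[(B3)] the conjugate of $\Pi'$ under ${\rm Gal}(\K/\F)$ is not a twist of $\Pi'$ by a character.
\end{itemize}
Condition (B2) says that $\Pi'$ is cohomological, of weights $\ell_v=1+(a_v-b_v)/2\geq2$.

Let $\Pi$ be an irreducible cuspidal automorphic representation of ${\rm PGL}_2(\A_\F)$ generated by a Hilbert cusp form of weights $k_v$. Let $p(\pm,\Pi)$ be Shimura's periods \cite{Shi78} for the two parallel signatures, normalized as in \cite[\S\,5.4]{Che}. If all $k_v\geq4$, then
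\begin{align}\label{E:Shimura}
L(\tfrac32,\Pi)\sim\pi^d\,p(-,\Pi),\qquad L(1,\Pi,\Ad)\sim\pi^d\,p(+,\Pi)\,p(-,\Pi),
\end{align}
where $\sim$ denotes equality up to $\Qb^\times$.

\begin{thm}\label{T:main}
Assume that $k_v\geq2\ell_v$ for all $v\mid\infty$, and that ${\rm Hom}_{\GL_2(\F_v)}(\Pi_v\otimes\Pi'_v,\C)\neq0$ for every finite place $v$ of $\F$ which splits in $\K$. Then
\[
L(\tfrac12,\Pi\times\As(\Pi'))\in\Qb\cdot p(+,\Pi)\,p(-,\Pi)^3 .
\]
\end{thm}

By Prasad \cite{Pra}, the local condition holds at $v$ if one of the three local components is a principal series representation.

\begin{rmk}\label{R:Deligne}
The period is the one predicted by Deligne. Take $\F=\Q$ and $\Pi'$ attached to $A$. Put $M=M(f)(k/2)$, and let $N$ be the tensor induction of $H^1(A)$ twisted by $\Q(1)$. The eigenspaces $N^+$ and $N^-$ of complex conjugation have dimensions $1$ and $3$, and $\det N$ is an Artin motive. For $k\geq4$ we have ${\rm Fil}^0(M\otimes N)={\rm Fil}^0M\otimes N$. Since $(M\otimes N)^+=M^+\otimes N^+\oplus M^-\otimes N^-$, it follows that $c^+(M\otimes N)\sim c^+(M)c^-(M)^3$.
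\end{rmk}

\begin{rmk}
For totally real cubic algebras, algebraicity results are due to Harris \cite{Har}, Harris--Kudla \cite{HK}, Garrett--Harris \cite{GH}, Chen--Cheng \cite{CC}, and, in the totally unbalanced case, Chen \cite{Che}. Theorem \ref{T:main} is the counterpart of the main theorem of \cite{Che} for $\F\times\K$. The method of \cite{Har} and \cite{Che} interprets the trilinear period in coherent cohomology. In our case $\Pi'$ lives on a non-Hermitian symmetric space and contributes to cohomology only in positive degrees, while the cycle of integration has dimension zero. The results of Furusawa--Morimoto \cite{FM} require a totally definite orthogonal group, and the cross-ratio theorem of Chen \cite{Che2} requires regular infinitesimal characters. Neither applies to $\As(\Pi')$.
\end{rmk}

We now describe the special values. Let $\Pi'_0\subset\Pi'$ be the $\Qb$-structure consisting of forms with algebraic Fourier coefficients (see \S\,\ref{SS:Whittaker}). It is stable under $\GL_2(\A_{\K,f})$ and under differentiation. A special point is a totally positive definite Hermitian matrix $x\in{\rm M}_2(\K)$. It determines the totally definite quaternion algebra
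\[
D_x=\{h\in{\rm M}_2(\K)\mid hx=x\,{}^t\overline h{}^{\,\iota}\}
\]
over $\F$, where $\iota$ is the main involution. Choose $h_x\in\SL_2(\C)^d$ with algebraic entries such that $h_x{}^t\overline h_x$ is a scalar multiple of $x$ at each archimedean place. We call an automorphic form on a totally definite group \emph{algebraic} if, for each fixed finite component, it is a regular function with algebraic coefficients of the archimedean component.

\begin{thm}\label{T:values}
Let $\g\in\Pi'_0$ and let $x$ be a special point. For $u\in D_x^\times(\A_\F)$ we have
\[
\g(uh_x)=\sum_\Pi p(-,\Pi)\,f_\Pi(u).
\]
Here $\Pi$ runs through finitely many representations as above with $k_v\geq2\ell_v$ for all $v\mid\infty$, and $f_\Pi$ is an algebraic form in the Jacquet--Langlands transfer of $\Pi$ to $D_x^\times$.
\end{thm}

Part of the argument works in every odd dimension. Let $r\geq2$, and let $(V,Q)$ be a quadratic space over $\F$ of signature $(2r-1,1)$ at all real places. At each real place fix a negative line with algebraic coordinates as base point. For $x\in V$ with $Q(x)$ totally negative, choose $h_x\in\SO(V)(\F_\infty)$ with algebraic entries which carries the base point to the line through $x$. For integers $\lambda_1\geq\dots\geq\lambda_{r-1}\geq1$, let $\sigma_\lambda$ be the representation of $\SO(2r-1,1)$ unitarily induced from the representation ${\rm sgn}\otimes E_\lambda$ of $\R^\times\times\SO(2r-2)$, where $E_\lambda$ has highest weight $\lambda$. Up to a sign character, these are the tempered cohomological representations.

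\begin{thm}\label{T:general}
Let $\sigma$ be an irreducible cuspidal automorphic representation of $\SO(V)(\A_\F)$ such that:
\begin{itemize}
\item[(i)] each archimedean component is of the form $\sigma_\lambda$;
\item[(ii)] at some finite place $v$, $\sigma_v$ is not invariant under conjugation by $\OO(V)(\F_v)$;
\item[(iii)] the partial standard $L$-function of $\sigma$ has no zero at $s=1$.
\end{itemize}
Then $\sigma$ has a $\Qb$-structure $\sigma_0$ with the following property. For every $x\in V$ with $Q(x)$ totally negative, every tempered irreducible automorphic representation $\varrho$ of $\SO(x^\perp)(\A_\F)$, every algebraic $f\in\varrho$, and every $\xi\in\sigma_0$, we have
\[
\int_{[\SO(x^\perp)]}\xi(uh_x)\overline{f(u)}\,du\in\Qb\cdot L^S(\tfrac32,\varrho).
\]
\end{thm}

\begin{rmk}
We record what is not proved here. Our statements hold up to $\Qb$, and we do not prove ${\rm Aut}(\C)$-equivariance. We do not treat non-central critical values or cubic fields with a complex place, and we do not settle \cite[Conjecture 1.1]{Che}. For $r\geq3$ we obtain periods only; passing to central $L$-values would require the Ichino--Ikeda conjecture \cite{II}.
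\end{rmk}

\subsection{An outline of the proof}

Following Harris--Soudry--Taylor \cite{HST}, we view $\Pi'$ on an orthogonal group of signature $(3,1)$ and lift it to a holomorphic Hilbert--Siegel cusp form of degree $2$. We then choose such a form $\Phi$ with algebraic Fourier coefficients and study its lift $\xi$ back to the orthogonal group. There are two computations.
\begin{itemize}
\item At a special point, the theta kernel splits into definite ternary theta series times complex conjugates of unary theta series $\theta_1$. The period of $\xi$ against $f$ becomes a sum of Petersson products $\<\theta(f),\Phi\theta_1\>$. Both entries have algebraic Fourier coefficients, so these are algebraic multiples of $\<\theta(f),\theta(f)\>$. The Rallis inner product formula evaluates this as $L(\tfrac32,\Pi)$.
\item The Whittaker coefficients of $\xi$ unfold to Petersson products of Fourier--Jacobi coefficients of $\Phi$ with unary theta series. They are algebraic up to an explicit power of $\pi$.
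\end{itemize}
Together these give Theorem \ref{T:values}, and Theorem \ref{T:main} follows from Ichino's formula \cite{Ich}.

The passage from cohomology of orthogonal groups to holomorphic Siegel forms goes back to Kudla--Millson \cite{KM}. The splitting of a theta kernel at a special point is used by Schofer \cite{Sch} for CM values of Borcherds forms. Seesaws of the same kind are used for Gross--Prasad periods by Gan--Ichino \cite{GI}. The treatment of Petersson products of nearly holomorphic forms follows Shimura \cite{Shi00}.

In \S\,\ref{S:2} we compute Petersson products with theta series. The two computations above are carried out in \S\,\ref{S:3} and \S\,\ref{S:4}. The theorems are proved in \S\,\ref{S:5}.

\subsection{Notation}

Write $\A=\A_\F$ and $[H]=H(\F)\backslash H(\A)$. Adelic groups carry their Tamagawa measures, and $\<\,,\,\>$ is the Hermitian Petersson product. The letter $S$ denotes a sufficiently large finite set of places. Let $\psi$ be the standard character of $\F\backslash\A$, with $\psi_v(x)=e^{2\pi ix}$ for $v\mid\infty$. We use Siegel's theorem $\zeta_\F(2j)\sim\pi^{2jd}$ freely.

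Let $G_n$ be the metaplectic double cover of $\Sp_{2n}(\A)$, and $[G_n]=\Sp_{2n}(\F)\backslash G_n$. We write ${\bf m}(a)$ and ${\bf n}(b)$, for $a\in\GL_n$ and $b\in{\rm Sym}_n$, for the usual elements of the Siegel parabolic subgroup. Let $\mathfrak g=\mathfrak{sp}_{2n}(\F)\otimes_\Q\Qb=\mathfrak p^+\oplus\mathfrak k\oplus\mathfrak p^-$. A $\Qb$-structure on an automorphic representation is always required to be stable under the finite adelic group and under the Lie algebra over $\Qb$.

Let $(V,Q)$ be a quadratic space of dimension $m$, with $Q(x)=\frac12(x,x)$. The Weil representation $\omega$ of $G_n\times\OO(V)(\A)$ acts on Schwartz functions on $V(\A)^n$. We have
\[
\omega({\bf n}(b))\phi(x)=\psi(\tr\,bQ(x))\phi(x),\qquad\omega({\bf m}(a))\phi(x)=(\det a)^{m/2}\phi(xa)\quad(a\in\GL_n^+(\F_\infty)),
\]
where $Q(x)=\frac12((x_i,x_j))$ and $\det a=\prod_{v\mid\infty}\det a_v$. Put $\theta(g,h;\phi)=\sum_{x\in V^n}\omega(g,h)\phi(x)$. Fix majorants $Q_v^+$ with algebraic coefficients. We call $\phi$ \emph{algebraic} if it is a finite sum of products $\phi_f\prod_{v\mid\infty}\phi_v$, where $\phi_f$ is $\Qb$-valued and
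\[
\phi_v(x)=P_v(\sqrt\pi\,x)\,e^{-2\pi\,\tr\,Q^+_v(x)}
\]
for a polynomial $P_v$ over $\Qb$. The algebraic functions form a $\Qb$-structure on the $K$-finite part of $\omega$, and they are preserved by the partial Fourier transform used in \S\,\ref{S:4}.

\section{Arithmetic automorphic forms on metaplectic groups}\label{S:2}

\subsection{Rational structures via Fourier coefficients}

Let $\mathcal N_n$ be the space of smooth $K$-finite functions on $[G_n]$ of uniform moderate growth which are killed by some power of $\mathfrak p^-$. It is closed under products. For $\Phi\in\mathcal N_n$, the module $U(\mathfrak g_\C)\Phi$ is finitely generated over $U(\mathfrak p^+_\C)$. It is therefore admissible, and $\Phi$ is an automorphic form. For $T\in{\rm Sym}_n(\F)$, let $\Phi_T$ be the $T$-th Fourier coefficient along the Siegel parabolic subgroup.

Let $\epsilon=1$ if $\Phi$ is genuine, and $\epsilon=0$ if it factors through $\Sp_{2n}(\A)$. We say that $\Phi\in\mathcal N_n$ is \emph{arithmetic} if the following holds for all $X\in U(\mathfrak g)$, all $T$, and all finite adelic $g_f$:
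\begin{align}\label{E:arith}
(X\Phi)_T({\bf m}(\pi^{-1/2}a)g_f)=(\det a)^{\epsilon/2}P(a)\exp\Big(-2\sum_{v\mid\infty}\tr({}^ta_vT_va_v)\Big),\qquad a\in\GL_n^+(\F_\infty).
\end{align}
Here $P$ is required to be a regular function on $\GL_n^d$ over $\Qb$, to lie in a finite-dimensional space depending only on $X$ and $\Phi$, and to vanish unless $T$ is totally positive semidefinite.

\begin{lemma}\label{L:arith}
\begin{itemize}
\item[(1)] Arithmetic forms are stable under $\mathfrak g$, finite adelic translation, and products. Arithmetic forms which are linearly independent over $\Qb$ are linearly independent over $\C$.
\item[(2)] Every holomorphic cusp form of integral weight is a $\C$-linear combination of arithmetic cusp forms.
\item[(3)] If $U$ is totally positive definite of dimension $m$ and $\phi$ is algebraic, then $\pi^{dnm/4}\theta(\cdot,1;\phi)$ is arithmetic.
\item[(4)] The module of arithmetic cusp forms is a direct sum of $\Qb$-structures of irreducible cuspidal representations.
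\item[(5)] If $\Phi\neq0$ and $\Phi'$ are arithmetic forms in the same irreducible cuspidal representation, then $\<\Phi,\Phi'\>\in\Qb\cdot\<\Phi,\Phi\>$.
\end{itemize}
\end{lemma}

\begin{proof}
For products, use the Leibniz rule and the finite sum $(\Phi\Phi')_T=\sum_{T_1+T_2=T}\Phi_{T_1}\Phi'_{T_2}$. A form is determined by the functions $P$ in (\ref{E:arith}), which gives the rest of (1).

By \cite[\S\S\,9--10]{Shi00}, the holomorphic cusp forms of an irreducible weight $\rho$ are spanned by those all of whose translates have algebraic Fourier coefficients $c$. Let $\Phi$ be a component of such a form with respect to a rational basis. For $h\in\Sp_{2n}(\F_\infty)$, the value $\Phi_T({\bf m}(\pi^{-1/2}a)hg_f)$ is a component of
\[
\pi^{-\deg(\rho)/2}\rho(J(h,i))^{-1}\rho({}^ta)\,c\cdot\exp\Big(2i\sum_v\tr({}^ta_vT_va_v\cdot h_v(i))\Big),
\]
where $J$ is the automorphy factor. Differentiating at $h=1$ shows that $\pi^{\deg(\rho)/2}\Phi$ is arithmetic. This proves (2). Assertion (3) follows from the formulas for $\omega$.

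By (1), the complexification of the module in (4) is a space of cusp forms, so it is semisimple. Hence the module is semisimple over $\Qb$. Its simple constituents are admissible, so they are absolutely simple. For (5), the arithmetic vectors form a $\Qb$-structure on the representation $\Sigma$ in question. The space of invariant pairings $\Sigma\times\overline\Sigma\to\C$ is one-dimensional and is defined over $\Qb$.
\end{proof}

\subsection{Theta lifts}

For cusp forms $\xi$ on $\OO(V)(\A)$ and $\Phi$ on $G_n$, put
\[
\theta(\xi,\phi)(g)=\int_{[\OO(V)]}\theta(g,h;\phi)\overline{\xi(h)}\,dh,\qquad\theta(\Phi,\phi)(h)=\int_{[G_n]}\theta(g,h;\phi)\overline{\Phi(g)}\,dg .
\]
We write $\Theta_n(\tilde\sigma)$ and $\Theta_V(\Sigma)$ for the resulting lifts of irreducible cuspidal representations. By the tower property, $\Theta_n(\tilde\sigma)$ is cuspidal if and only if $\Theta_{n-1}(\tilde\sigma)=0$. We recall three results.

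\begin{thm}\label{T:theta}
\begin{itemize}
\item[(1)] {\rm(M{\oe}glin \cite{Moe}, Jiang--Soudry \cite{JS})} Let $\tilde\sigma$ and $\Sigma$ be irreducible cuspidal representations of $\OO(V)(\A)$ and $G_n$. If $\Theta_n(\tilde\sigma)$ is not orthogonal to $\Sigma$, then $\Theta_n(\tilde\sigma)=\Sigma$ and $\Theta_V(\Sigma)=\tilde\sigma$.
\item[(2)] {\rm(\cite[Theorems 1.2 and 1.3]{GQT})} Let $\dim V=2r$. Assume that $\Theta_{r-1}(\tilde\sigma)=0$, that every $\tilde\sigma_v$ has a non-zero local lift to $\Sp_{2r}(\F_v)$, and that $L^S(s,\tilde\sigma)$ has no zero at $s=1$. Then $\Theta_r(\tilde\sigma)\neq0$.
\item[(3)] {\rm(\cite[Theorem 1.2]{GQT}; \cite{Li} for $r=1$)} Let $\dim U=2r-1$, and let $\tilde\varrho$ be a tempered cuspidal representation of $\OO(U)(\A)$ with $\Theta_r(\tilde\varrho)$ cuspidal. For factorizable data we have, up to a non-zero rational constant,
\[
\<\theta(f_1,\phi_1),\theta(f_2,\phi_2)\>=\frac{L^S(\frac32,\tilde\varrho)}{\prod_{j=2}^r\zeta^S_\F(2j)}\prod_{v\in S}\int_{\OO(U)(\F_v)}\<\omega(h)\phi_{1,v},\phi_{2,v}\>\overline{\<hf_{1,v},f_{2,v}\>}\,dh .
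\]
\end{itemize}
\end{thm}

In (3), the local pairings and measures are factors of the global ones, normalized as usual outside $S$. For $r=1$ the $L$-function is $1$.

\subsection{Petersson products with theta series}

Put $e(r)=d\big(\frac{r(2r-1)}4-(r^2+r-2)\big)$.

\begin{prop}\label{P:Petersson}
Let $U$ be totally positive definite of dimension $2r-1$, where $r\geq1$. Let $f$ be an algebraic form in a tempered irreducible automorphic representation $\varrho$ of $\SO(U)(\A)$. Let $\phi$ be algebraic, and put
\[
\vartheta(g)=\int_{[\SO(U)]}\theta(g,u;\phi)\overline{f(u)}\,du .
\]
Then for every genuine arithmetic cusp form $\Phi$ on $G_r$ we have $\<\vartheta,\Phi\>\in\Qb\cdot\pi^{e(r)}L^S(\tfrac32,\varrho)$.
\end{prop}

\begin{proof}
We have $\OO(U)=\SO(U)\times\mu_2$. Thus $\vartheta$ is a finite rational combination of the lifts $\theta(f\otimes\delta,\phi)$, where $\delta$ is a character of $[\mu_2]$. So we may assume that $\vartheta$ is one non-zero lift of this kind. Put $\tilde\varrho=\varrho\otimes\delta$.

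The Tamagawa measure of $\OO(U)(\A)$ is a rational multiple of the product measure which gives volume one to $\OO(U)(\F_\infty)$ and to an open compact subgroup of $\OO(U)(\A_f)$. Integration of $\phi$ over $\OO(U)(\F_\infty)$ against a regular function over $\Qb$ gives an algebraic Schwartz function. The remaining integral defining $\vartheta$ is a finite sum. Hence $\vartheta_0=\pi^{dr(2r-1)/4}\vartheta$ is arithmetic by Lemma \ref{L:arith}-(3).

By Lemma \ref{L:arith}-(4), we may assume that $\Phi$ lies in an irreducible cuspidal representation $\Sigma$. We may also assume that $\<\vartheta,\Phi\>\neq0$. Then $\Theta_r(\tilde\varrho)=\Sigma$ by Theorem \ref{T:theta}-(1). By Lemma \ref{L:arith}-(5), we have $\<\vartheta_0,\Phi\>\sim\<\vartheta_0,\vartheta_0\>$, that is,
\[
\<\vartheta,\Phi\>\sim\pi^{dr(2r-1)/4}\<\vartheta,\vartheta\>.
\]

The algebraic forms in $\varrho$ form a $\Qb$-structure on which the Petersson product is algebraic. Write $f$ and $\phi$ as sums of algebraic pure tensors and apply Theorem \ref{T:theta}-(3). At a real place, the local integral is a finite algebraic combination of Gaussian moments $\int P(\sqrt\pi\,x)e^{-4\pi\tr Q(x)}dx$, and these are algebraic. At a finite place, it is the value at $s=1$ of a doubling zeta integral. The latter is a rational function of $q_v^{-s}$ whose series expansion has algebraic coefficients, and it converges at $s=1$ by temperedness. So this value is algebraic too. Since $\prod_{j=2}^r\zeta_\F(2j)\sim\pi^{d(r^2+r-2)}$, the assertion follows.
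\end{proof}

\section{Periods at special points}\label{S:3}

Let $V$ and $\sigma$ be as in Theorem \ref{T:general}. We use the majorants attached to the base point.

\subsection{Holomorphic theta lifts}

Let $D_\lambda$ be the holomorphic limit of discrete series of $\Sp_{2r}(\R)$ with lowest ${\rm U}(r)$-type $(\lambda_1+r-1,\dots,\lambda_{r-1}+r-1,r)$. The next lemma is a known case of the real theta correspondence; for $r=2$ see \cite{HST}.

\begin{lemma}\label{L:real}
The theta lift $\tilde\sigma_\lambda$ of $D_\lambda$ to $\OO(2r-1,1)$ is non-zero and contains $\sigma_\lambda$. It does not occur in the correspondence with $\Sp_{2r-2}(\R)$.
\end{lemma}

\begin{proof}
Write $\omega_{p,q}$ for the Weil representation in signature $(p,q)$, so that $\omega_{2r-1,1}=\omega_{2r-1,0}\otimes\overline\omega_{1,0}$. The unitary module $D_\lambda\otimes\omega_{1,0}$ contains the irreducible lowest weight module of lowest type $(\lambda,1)+(r-\frac12,\dots,r-\frac12)$. This module occurs in $\omega_{2r-1,0}$ by \cite{KV}. Hence $D_\lambda$ is a quotient of $\omega_{2r-1,1}$.

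By \cite{Prz}, its lift has the infinitesimal character $(\lambda_1+r-2,\dots,\lambda_{r-1},0)$ of $\sigma_\lambda$. The lowest type of $D_\lambda$ has minimal degree. So by \cite{How}, the lift contains the representation of $\OO(2r-1)$ with Young diagram $(\lambda,1)$, with $\OO(1)$ acting trivially. Its restriction to $\SO(2r-1)$ has highest weight $\lambda$. Among the irreducible representations of the connected Lorentz group with this infinitesimal character, only $\sigma_\lambda$ contains this type \cite{Hir}. The element $-1$ acts on both $\sigma_\lambda$ and $\tilde\sigma_\lambda$ by $(-1)^{1+\sum\lambda_i}$. This proves the first assertion. The second holds because a Young diagram with $r$ rows does not occur in polynomials in $r-1$ vector variables.
\end{proof}

\begin{prop}\label{P:structure}
There is a $\Qb$-structure $\sigma_\theta$ on $\sigma$ whose elements are finite sums of restrictions to $\SO(V)(\A)$ of lifts $\theta(\Phi,\phi)$, with $\Phi$ an arithmetic cusp form on $\Sp_{2r}(\A)$ and $\phi$ algebraic.
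\end{prop}

\begin{proof}
For each $v$ we choose an irreducible representation $\tilde\sigma_v$ of $\OO(V)(\F_v)$ which contains $\sigma_v$ and has a non-zero lift to $\Sp_{2r}(\F_v)$. At a real place we take $\tilde\sigma_\lambda$. At a finite place, the conservation relation \cite{SZ} shows that any choice works after twisting by $\det$ if necessary. At almost all places the unramified choice works. Put $\tilde\sigma=\bigotimes_v\tilde\sigma_v$.

Fix $\varepsilon\in\OO(V)(\F)$ of determinant $-1$. The map
\[
\Psi\longmapsto\big(h\mapsto\Psi(h)(1)+\Psi(\varepsilon h)(1)\big)
\]
sends ${\rm Ind}_{\SO(V)(\A)}^{\OO(V)(\A)}\sigma$ to cusp forms. On $\SO(V)(\A)$ the two terms lie in $\sigma$ and $\sigma^\varepsilon$, which are not isomorphic by (ii). So the map is injective, and it realizes $\tilde\sigma$ as a cuspidal representation. The restrictions of its elements to $\SO(V)(\A)$ form a subspace of $\sigma\oplus\sigma^\varepsilon$ which contains $\sigma$.

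By Lemma \ref{L:real} we have $\Theta_{r-1}(\tilde\sigma)=0$. By (iii) and Theorem \ref{T:theta}, the lift $\Sigma=\Theta_r(\tilde\sigma)$ is non-zero, irreducible and cuspidal, and $\Theta_V(\Sigma)=\tilde\sigma$. Its archimedean components are of the form $D_\lambda$, so it is generated by holomorphic forms. By Lemma \ref{L:arith}-(2) and (4), some irreducible cuspidal representation spanned by arithmetic forms is not orthogonal to $\Sigma$. It equals $\Sigma$ by Theorem \ref{T:theta}-(1). Hence the arithmetic forms give a $\Qb$-structure on $\Sigma$.

The local big theta lifts of $\Sigma$ are defined over $\Qb$ and have finite length. By Howe duality (\cite{How}, \cite{GT}) each has a unique irreducible quotient, so the quotient maps are defined over $\Qb$. The surjection $\omega\otimes\overline\Sigma\to\tilde\sigma$ is a scalar multiple of their tensor product. Therefore the lifts $\theta(\Phi,\phi)$, with $\Phi\in\Sigma$ arithmetic and $\phi$ algebraic, span a $\Qb$-structure on $\tilde\sigma$. This structure is semisimple under $\SO(V)$. Restriction of functions maps one of its simple summands onto a $\Qb$-structure of $\sigma$, which we take as $\sigma_\theta$.
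\end{proof}

\subsection{The seesaw identity}

\begin{prop}\label{P:period}
Let $\xi\in\sigma_\theta$, and let $x,\varrho,f$ be as in Theorem \ref{T:general}. Then
\[
\int_{[\SO(x^\perp)]}\xi(uh_x)\overline{f(u)}\,du\in\Qb\cdot\pi^{-d(r-1)(r+4)/2}L^S(\tfrac32,\varrho).
\]
\end{prop}

\begin{proof}
It suffices to treat the restriction of one lift $\theta(\Phi,\phi)$. Put $U=x^\perp$, and let $U_1$ be the line $\F x$ with the form $-Q$. Both spaces are totally positive definite, and $\omega_V=\omega_U\otimes\overline\omega_{U_1}$. The function $\omega(h_x)\phi$ is algebraic for the majorant attached to $x$. It is therefore a finite sum of products $\phi_U\otimes\overline\phi_1$ of algebraic functions. For such a product,
\[
\theta(g,u;\phi_U\otimes\overline\phi_1)=\theta(g,u;\phi_U)\,\overline{\theta_1(g)},\qquad\theta_1=\theta(\cdot,1;\phi_1).
\]
Since $[\SO(U)]$ is compact and $\Phi$ is rapidly decreasing, we may exchange the two integrals. The contribution of this product to the period is $\<\vartheta,\Phi\theta_1\>$, where $\vartheta$ is attached to $f$ and $\phi_U$ as in Proposition \ref{P:Petersson}.

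By Lemma \ref{L:arith}, the form $\pi^{dr/4}\Phi\theta_1$ is arithmetic. It is cuspidal, since its Fourier coefficients are supported on totally positive definite matrices. The assertion now follows from Proposition \ref{P:Petersson}, because $e(r)-dr/4=-d(r-1)(r+4)/2$.
\end{proof}

\section{Algebraicity of Whittaker coefficients}\label{S:4}

In this section $r=2$, and $V$ is the space of Hermitian matrices in ${\rm M}_2(\K)$ with $Q=-\det$. We take the identity matrix as base point. The action $x\mapsto\det(h)^{-1}hx\,{}^t\overline h$ identifies
\[
\SO(V)(\A)=\{h\in\GL_2(\A_\K)\mid\det h\in\A^\times\}/\A^\times .
\]
We have $V=H\perp V_0$, where the diagonal matrices form a hyperbolic plane $H$ and $V_0=(\K,{\rm N}_{\K/\F})$. Put $n(z)=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ and $a(y)=\left(\begin{smallmatrix}y&0\\0&1\end{smallmatrix}\right)$. For a cusp form $\xi$ on $\SO(V)(\A)$ and $\nu\in\K^\times\subset V_0$, let
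\[
\xi_\nu(h)=\int_{\K\backslash\A_\K}\xi(n(z)h)\psi(-(\nu,z))\,dz .
\]
We write $|\nu_v|$ for the ordinary complex absolute value at $v\mid\infty$.

\subsection{The Whittaker rational structure}\label{SS:Whittaker}

For $v\mid\infty$, the minimal ${\rm SU}(2)$-type of $\Pi'_v$ has a basis of Whittaker functions $W_j$, for $|j|\leq\ell_v-1$, with
\begin{align}\label{E:Wj}
W_j(a(y))=(\pi y)^{\ell_v}K_j(4\pi y)\qquad(y>0).
\end{align}
The action of ${\rm SU}(2)$ in this basis is defined over $\Qb$ (see \cite[\S\,6]{Hid}), and the basis generates a $\Qb$-structure on $\Pi'_v$. The finite part of $\Pi'$ is defined over $\Qb$ by \cite{Clo}, so its $\Qb$-valued Whittaker functions form a $\Qb$-structure. We define $\Pi'_0$ as the space of forms whose Whittaker functions lie in the tensor product of these structures.

By (B1), restriction defines a map $\res$ from $\Pi'$ to cusp forms on $\SO(V)(\A)$. Let $\mathcal K_\nu$ be the $\Qb$-span of the functions
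\[
y\longmapsto\prod_{v\mid\infty}(\pi y_v)^{\alpha_v}K_{\beta_v}(4\pi|\nu_v|y_v),\qquad\alpha_v,\beta_v\in\tfrac12\Z,
\]
on $\R_{>0}^d$.

\begin{lemma}\label{L:criterion}
The space $\res(\Pi'_0)$ is a $\Qb$-structure on $\res(\Pi')$. A form $\xi\in\res(\Pi')$ belongs to it if and only if the function $y\mapsto\xi_\nu(a(y)h_f)$ lies in $\mathcal K_\nu$ for all $\nu\in\K^\times$ and $h_f\in\SO(V)(\A_f)$.
\end{lemma}

\begin{proof}
The recurrences for Bessel functions have rational coefficients, and $K_0(z),K_1(z),K_{1/2}(z)$ are linearly independent over $\C(\sqrt z)$. Hence $\mathcal K_\nu$ is a $\Qb$-structure on its complex span. It is stable under multiplication by $\pi y_v$ and under $y_v\partial/\partial y_v$. By (\ref{E:Wj}) and the Iwasawa decomposition of the Lie algebra, the elements of $\res(\Pi'_0)$ therefore satisfy the stated condition.

The functions $\xi_\nu(a(y)h_f)$ determine $\xi$, since $\SO(V)(\F)$ is dense in $\SO(V)(\F_\infty)$. So $\Qb$-linearly independent forms satisfying the condition are $\C$-linearly independent. As $\res(\Pi'_0)$ spans $\res(\Pi')$, both assertions follow.
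\end{proof}

\subsection{Fourier--Jacobi coefficients}

Let $J=R\rtimes\SL_2\subset\Sp_4$ be the stabilizer of the row vector $w_0=(0,0,1,0)$. The Heisenberg group $R$ is generated by the ${\bf n}(b)$ with $b_{22}=0$ and by the elements ${\bf l}(\mu)={\bf m}\left(\begin{smallmatrix}1&\mu\\0&1\end{smallmatrix}\right)$. For $u\in\R_{>0}^d$, put $g_u={\bf m}({\rm diag}(\pi^{-1/2}u,1))$.

\begin{lemma}\label{L:FJ}
Let $\Phi$ be an arithmetic cusp form on $\Sp_4(\A)$, $\phi_0$ an algebraic Schwartz function on $V_0(\A)^2$, and $\nu\in\K^\times$. Then
\[
\int_{[J]}\overline{\Phi(jg_u)}\sum_{x\in V_0}\omega(jg_u)\phi_0(\nu,x)\,dj=P(u)\exp\Big(-4\sum_v|\nu_v|^2u_v^2\Big)
\]
for a Laurent polynomial $P$ over $\Qb$.
\end{lemma}

\begin{proof}
Write $V_0=\F\nu\perp U_1$. We may assume that $\phi_0=\phi'\otimes\phi''$ with algebraic factors. The sum over $x$ is then the product of
\[
\theta'(g)=\sum_{c\in\F}\omega(g)\phi'(\nu,c\nu)\quad\text{and}\quad\theta''(g)=\sum_{x\in U_1}\omega(g)\phi''(0,x).
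\]
The function $\theta''$ is left $R(\A)$-invariant. For $g'\in G_1$ we have
\[
\theta''(g'g_u)=\pi^{-d/4}\prod_vu_v^{1/2}\cdot\theta_1(g'),
\]
where $\theta_1$ is the unary theta series of the algebraic function $\phi''(0,\cdot)$. So the integral in the lemma equals
\begin{align}\label{E:FJ1}
\pi^{-d/4}\prod_vu_v^{1/2}\cdot\<\theta_1,\Phi^u\>,\qquad\Phi^u(g')=\int_{[R]}\Phi(ng'g_u)\overline{\theta'(ng'g_u)}\,dn .
\end{align}

We first check that $\Phi^u\in\mathcal N_1$. Fix a real place. The construction depends on $\phi'_v$ only through the function $c\mapsto\phi'_v(\pi^{-1/2}u_v\nu,c\nu)$. This lies in the space $\mathcal F$ of polynomials times a Gaussian, on which the Lie algebra of $R$ acts irreducibly. The construction defines an $\mathfrak{sl}_2$-equivariant map on $U(\mathfrak g_\C)\Phi\otimes\overline{\mathcal F}$ which factors through the coinvariants of that Lie algebra. These coinvariants are spanned by tensors whose second factor is the Gaussian. The $\SO(2)$-weights of $U(\mathfrak g_\C)\Phi$ are bounded below, so the same holds for the image. Hence a power of the lowering operator kills $\Phi^u$.

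Next we compute the Fourier coefficients. For $\beta\in\F$, put $T={\rm diag}(Q(\nu),\beta)$. Integrating over the ${\bf n}(b)$ and combining the sum over $c$ with the integral over $\mu$ gives
\begin{align}\label{E:FJ2}
\Phi^u_\beta(g')=\int_\A\Phi_T({\bf l}(\mu)g'g_u)\,\overline{\omega({\bf l}(\mu)g'g_u)\phi'(\nu,0)}\,d\mu .
\end{align}
This vanishes unless $\beta$ is totally positive, so $\Phi^u$ is cuspidal. Take $g'={\bf m}(\pi^{-1/2}t)g'_f$ with $t\in\R_{>0}^d$. The integral over $\A_f$ is a finite sum. The archimedean component of ${\bf l}(\mu)g'g_u$ is ${\bf m}(\pi^{-1/2}a)$ with $a=\left(\begin{smallmatrix}u&\mu t\\0&t\end{smallmatrix}\right)$. By (\ref{E:arith}), the archimedean integrand has the form
\[
\pi^{-d/2}P_1(u,t,\mu)\prod_v(u_vt_v)^{1/2}\exp\big(-4|\nu_v|^2(u_v^2+\mu_v^2t_v^2)-2\beta_vt_v^2\big).
\]
Here $P_1$ is a polynomial over $\Qb$ in $u^{\pm1},t^{\pm1},\mu$, of degree bounded independently of $\beta$ and $g'_f$. The Gaussian integral over $\mu$ cancels the factor $\pi^{-d/2}$. By the Leibniz rule, the same computation applies to the derivatives of $\Phi^u$. It follows that
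\[
\Phi^u=\exp\Big(-4\sum_v|\nu_v|^2u_v^2\Big)\prod_vu_v^{1/2}\cdot\sum_ku^k\Phi_k,
\]
where $k$ runs through a finite subset of $\Z^d$ and the $\Phi_k$ are arithmetic cusp forms on $G_1$ independent of $u$.

By Proposition \ref{P:Petersson} with $r=1$, we have $\<\theta_1,\Phi_k\>\in\Qb\cdot\pi^{d/4}$. Substituting in (\ref{E:FJ1}) completes the proof.
\end{proof}

\subsection{Whittaker coefficients of theta lifts}

\begin{prop}\label{P:Whittaker}
Let $\Phi$ be an arithmetic cusp form on $\Sp_4(\A)$, $\phi$ an algebraic Schwartz function on $V(\A)^2$, and $\xi=\theta(\Phi,\phi)$. For all $\nu\in\K^\times$ and $h_f\in\SO(V)(\A_f)$, the function $y\mapsto\pi^{2d}\xi_\nu(a(y)h_f)$ lies in $\mathcal K_\nu$.
\end{prop}

\begin{proof}
After translating $\phi$, we may take $h_f=1$. A partial Fourier transform along $H$ turns $\phi$ into a function $\hat\phi(w,x_1,x_2)$ on $\A^4\times V_0(\A)^2$. It is a finite sum of products $\phi_H\otimes\phi_0$. Here $\phi_0$ is algebraic, the finite part of $\phi_H$ is $\Qb$-valued, and $\phi_{H,v}(w)=P_v(\sqrt\pi\,w)e^{-\pi|w|^2}$ with $P_v$ defined over $\Qb$.

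In this model, $\Sp_4$ acts on $\phi_H$ by right translation, and $a(y)$ sends $\phi_H(w)$ to $|y|^2\phi_H(yw)$. The element $n(z)$ acts trivially at $w=0$. For a suitable sign in the Fourier transform, it acts at $w=w_0$ by multiplication by $\psi((x_1,z))$. The non-zero vectors of $\F^4$ form one $\Sp_4(\F)$-orbit, with stabilizer $J(\F)$. Since $\Phi$ is rapidly decreasing, we may unfold to obtain
\begin{align}\label{E:unfold}
\xi_\nu(a(y))=\prod_vy_v^2\int_{J(\A)\backslash\Sp_4(\A)}\phi_H(yw_0g)\int_{[J]}\overline{\Phi(jg)}\sum_{x\in V_0}\omega(jg)\phi_0(\nu,x)\,dj\,dg
\end{align}
when $\hat\phi=\phi_H\otimes\phi_0$. Under $g\mapsto w_0g$, the quotient of the Tamagawa measures is the product of the self-dual additive measures on the spaces $\F_v^4\smallsetminus\{0\}$.

Write $g_v={\bf m}({\rm diag}(t,1))k$ with $k$ in the standard maximal compact subgroup, so that $w_0g_v=t^{-1}w_0k$. At a finite place, the support of $\phi_H$ bounds $|t|$ from below. The support of $\phi_0$ bounds $|t|$ from above, because $\nu\neq0$. Outside $S$ these two conditions force $t$ to be a unit, and the integrand does not depend on $k$. The places outside $S$ therefore contribute only the volume of the set of primitive vectors, which is
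\[
\zeta_\F^S(4)^{-1}\sim\pi^{-4d}.
\]
The finite places in $S$ contribute a finite sum with algebraic coefficients, in which $\Phi$ and $\phi_0$ are replaced by translates.

At a real place, polar coordinates and the substitution $t=\pi^{-1/2}u$ give
\[
dw=2\pi^2\,t^{-4}\,\frac{dt}t\,dk=2\pi^4\,u^{-4}\,\frac{du}u\,dk,
\]
where $dk$ is the probability measure on ${\rm U}(2)$. The factors $\pi^4$ cancel $\pi^{-4d}$. Averaging $\overline\Phi\otimes\hat\phi$ over $k$ gives a finite sum of tensors of the same kind. Moreover,
\[
\phi_{H,v}(yt^{-1}w_0)=P_v\big((\pi y/u)w_0\big)\,e^{-(\pi y/u)^2}.
\]
By Lemma \ref{L:FJ}, the expression (\ref{E:unfold}) is thus a $\Qb$-linear combination of products over $v\mid\infty$ of the functions
\[
y_v^2(\pi y_v)^\alpha\int_0^\infty u^\beta e^{-4|\nu_v|^2u^2-(\pi y_v/u)^2}\frac{du}u=\pi^{-2}(\pi y_v)^{\alpha+2}\Big(\frac{\pi y_v}{2|\nu_v|}\Big)^{\beta/2}K_{\beta/2}(4\pi|\nu_v|y_v),
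\]
with $\alpha,\beta\in\Z$. This completes the proof.
\end{proof}

\section{Proof of main results}\label{S:5}

\subsection{Proof of Theorem \ref{T:general}}

By Propositions \ref{P:structure} and \ref{P:period}, we may take $\sigma_0=\pi^{d(r-1)(r+4)/2}\sigma_\theta$. \qed

\subsection{Proof of Theorem \ref{T:values}}

We keep the notation of \S\,\ref{S:4}. The space $\res(\Pi')$ consists of cusp forms, so it is semisimple. By Lemma \ref{L:criterion}, $\res(\Pi'_0)$ is then a direct sum of $\Qb$-structures $\sigma_W$ of irreducible cuspidal representations $\sigma$ of $\SO(V)(\A)$.

We check that each $\sigma$ satisfies the hypotheses of Theorem \ref{T:general}. By (B2), its archimedean components are the $\sigma_\lambda$ with $\lambda=\ell_v-1$. By (B3) and \cite[Theorem 4.1.2]{Ram}, the adjoint lift of $\Pi'$ is not Galois invariant. By strong multiplicity one, it differs from its conjugate at some unramified place, which must be split over $\F$. At such a place, $\OO(V)$ interchanges the two factors $\SL_2$, and these carry different $L$-packets. This gives (ii). Finally, $L^S(s,\sigma)=L^S(s,\Pi',\As)$ has no zero at $s=1$ by \cite{Sha}.

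By Proposition \ref{P:Whittaker} and Lemma \ref{L:criterion}, we have
\[
\pi^{2d}\sigma_\theta\subset\sigma\cap\res(\Pi'_0)=\sigma_W .
\]
Both sides are $\Qb$-structures on $\sigma$, so they are equal. We have $\SO(x^\perp)=D_x^\times/\F^\times$, and for $r=2$ the power of $\pi$ in Proposition \ref{P:period} is $\pi^{-3d}$. Therefore
\begin{align}\label{E:period}
\mathcal P(\g,f):=\int_{[\SO(x^\perp)]}\g(uh_x)\overline{f(u)}\,du\in\Qb\cdot\pi^{-d}L^S(\tfrac32,\varrho)
\end{align}
for all $\g\in\Pi'_0$ and all algebraic $f$ in a tempered $\varrho$.

The function $u\mapsto\g(uh_x)$ is a $K$-finite automorphic form on the totally definite group $D_x^\times/\F^\times$. It is thus a finite linear combination of mutually orthogonal algebraic forms, each lying in an irreducible representation $\varrho$. Their norms are algebraic. The ${\rm SU}(2)$-types of $\Pi'_v$ have the odd dimensions $\geq2\ell_v-1$. So each $\varrho$ which occurs is the transfer of a cuspidal $\Pi$ with $k_v\geq2\ell_v$, and it is tempered by \cite{Bla}. The theorem follows from (\ref{E:period}) and (\ref{E:Shimura}). \qed

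\subsection{Proof of Theorem \ref{T:main}}

We may assume that the central value is non-zero. By Prasad--Schulze-Pillot \cite{PSP}, there is then a quaternion algebra $D$ over $\F$ such that the transfer of $\Pi\times\Pi'$ to $(D\otimes(\F\times\K))^\times$ has a non-zero period over $D^\times$.

At each place, at most one of the two local quaternion algebras carries a non-zero invariant form. We use this at split finite places \cite{Pra} and at real places \cite{Lok}. At a real place, $\Pi'_v$ contains the ${\rm SU}(2)$-type of dimension $k_v-1$, since $k_v\geq2\ell_v$. Hence $D$ is totally definite. By the local hypothesis, $D$ splits at every finite place which splits in $\K$. Hence $D\otimes\K\simeq{\rm M}_2(\K)$.

By the Skolem--Noether theorem, the semilinear involution of ${\rm M}_2(\K)$ fixing $D$ is $h\mapsto x\,{}^t\overline h{}^{\,\iota}x^{-1}$ for a Hermitian matrix $x$. This matrix is definite at each real place, and we may scale it to be totally positive. Thus $D=D_x$. Since $\Qb$-structures span, we can choose pure tensors $\g\in\Pi'_0$ and $f\in\Pi^D$, with $f$ algebraic, such that $\mathcal P(\g,f)\neq0$.

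Ichino's formula \cite{Ich}, applied to $f$ and the translate $\g'$ of $\g$ by $h_x$, reads
\begin{align}\label{E:Ichino}
\frac{|\mathcal P(\g,f)|^2}{\<\g,\g\>\<f,f\>}=C\cdot\frac{\zeta^S_\K(2)\,L^S(\frac12,\Pi\times\As(\Pi'))}{L^S(1,\Pi,\Ad)\,L^S(1,\Pi',\Ad)}\prod_{v\in S}\int_{\F_v^\times\backslash D_v^\times}\frac{\<u\g'_v,\g'_v\>\overline{\<uf_v,f_v\>}}{\<\g'_v,\g'_v\>\<f_v,f_v\>}\,du .
\end{align}
Here the local measures give volume one to maximal compact subgroups, and $C\in\Q^\times$ because $D$ is totally definite. The local integrals are algebraic. This is clear at the real places, where the group is compact. At a finite place, the Cartan decomposition turns the absolutely convergent integral into a finite sum of series whose terms satisfy linear recurrences over $\Qb$ (cf.\,\cite[\S\,5.2]{Che}). The integrals are non-zero since the left-hand side of (\ref{E:Ichino}) is non-zero.

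The Rankin--Selberg method \cite[Proposition 6]{Wal} gives
\[
\<\g,\g\>\sim\frac{L^S(1,\Pi',\Ad)}{\zeta_\K^S(2)}\prod_{w\in S}\int_{\K_w^\times}|W_w(a(y))|^2\,\frac{dy}{|y|_w},
\]
where $\prod_wW_w$ is the Whittaker function of $\g$ and $dy$ is the self-dual measure. The finite factors are algebraic. At a complex place, the integral defines an invariant Hermitian form, so its values on the $\Qb$-structure are algebraic multiples of its value at the vector $W_0$ of (\ref{E:Wj}). That value is
\[
4\pi\int_0^\infty(\pi y)^{2\ell_w}K_0(4\pi y)^2\,\frac{dy}y=4\pi\cdot2^{-2\ell_w-3}\,\frac{\Gamma(\ell_w)^4}{\Gamma(2\ell_w)}\sim\pi .
\]
Thus $\<\g,\g\>\sim\pi^dL^S(1,\Pi',\Ad)/\zeta^S_\K(2)$, and the adjoint $L$-value of $\Pi'$ cancels in (\ref{E:Ichino}). The norm $\<f,f\>$ and the omitted finite Euler factors are algebraic. By (\ref{E:period}) and (\ref{E:Shimura}), we conclude that
\[
L(\tfrac12,\Pi\times\As(\Pi'))\sim\pi^{-d}\,|\mathcal P(\g,f)|^2\,L(1,\Pi,\Ad)\sim\pi^{-3d}L(\tfrac32,\Pi)^2L(1,\Pi,\Ad)\sim p(+,\Pi)\,p(-,\Pi)^3 .
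\]
This completes the proof. \qed

\subsection{Proof of Theorems \ref{T:curve} and \ref{T:Bessel}}

The representation attached to $A$ has trivial central character and $(a,b)=(1,-1)$, so $\ell=2$. It is cuspidal and satisfies (B3), by Faltings' isogeny theorem, because $A$ is not a $\Q$-curve. At each split prime one of the local components is unramified, so the local condition holds. By \cite[\S\,7]{Del} we have $p(\pm,\Pi)\sim c^\pm(f)$. Theorem \ref{T:curve} is therefore a special case of Theorem \ref{T:main}.

For Theorem \ref{T:Bessel}, apply Theorem \ref{T:values} with $u=1$ to the form whose archimedean Whittaker function is $W_0$, taking
\[
x=\begin{pmatrix}y^2+|z|^2&z\\\overline z&1\end{pmatrix},\qquad h_x=y^{-1/2}\,n(z)a(y).
\]
The form lies in the minimal ${\rm SU}(2)$-type, so only the weight $k=2\ell$ occurs. If $\Pi$ is generated by the newform $f_j$, then
\[
p(-,\Pi)\sim\pi^{-1}L(\tfrac32,\Pi)\sim\pi^\ell\int_0^\infty f_j(it)\,t^\ell\,dt .
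\]
Dividing by $(\pi y)^\ell$ gives the assertion. \qed

\end{document}
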